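\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\eppa}{eppa}

\begin{document}
\title{EPPA numbers of graphs via stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{EPPA-witness} for a finite graph $G$ is a finite graph which has $G$ as an induced subgraph and whose automorphisms extend all isomorphisms between induced subgraphs of $G$. Let $\eppa(n)$ be the least number of vertices which suffices for every $G$ of order $n$. Bradley-Williams, Cameron, Hubi\v cka, and Kone\v cn\'y showed that $\Omega(2^n/\sqrt n)\leq \eppa(n)\leq n2^{n-1}$, the upper bound being due to Evans, Hubi\v cka, Kone\v cn\'y, and Ne\v set\v ril.

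In this note we give a self-contained proof in which the upper bound, so far the longer half, needs no computation: double every edge of $K_n$ and take the intersection graph of the spanning stars. An additional parity argument improves the upper bound to $n2^{n-2}$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a subgraph of a graph $H$ (throughout, graphs are finite and subgraphs are induced). A \emph{partial automorphism} of $G$ is an isomorphism between two of its subgraphs. If each of these is the restriction of an automorphism of $H$, then $H$ is an \emph{EPPA-witness} for $G$, where EPPA stands for the \emph{extension property for partial automorphisms}. The least order of such a witness is the \emph{EPPA number} $\eppa(G)$, and $\eppa(n)$ denotes the largest EPPA number of a graph of order $n$.

Hrushovski~\cite{Hru92} proved in 1992 that witnesses always exist, and that they sometimes have to be exponentially large. In 2000, Herwig and Lascar~\cite{HL00} obtained $\eppa(n)\leq (3en/4)^n$ by representing $G$ as an intersection graph and permuting the ground set. The bound $n2^{n-1}$ comes from the \emph{valuation construction} of Evans, Hubi\v cka, Kone\v cn\'y, and Ne\v set\v ril~\cite{EHKN20}, found independently by Andr\'eka and N\'emeti (see~\cite[Section~2.3]{BCHK25}). The simplest complete proofs of this bound that we know of are those in~\cite[Section~3]{HKN22} and~\cite[Section~2]{HJKS24}. By sharpening Hrushovski's example, Bradley-Williams, Cameron, Hubi\v cka, and Kone\v cn\'y showed that it is optimal up to a polynomial factor:

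\begin{theorem}[{Bradley-Williams--Cameron--Hubi\v cka--Kone\v cn\'y, 2023~\cite[Theorem~1.1]{BCHK25}}]\label{thm:main}
Let $n\geq 1$. Some graph $G$ of order $n$ satisfies $\eppa(G)\geq\binom{n-1}{\lfloor (n-1)/2\rfloor}$, and
$$\Omega(2^n/\sqrt n)\leq \eppa(n)\leq n2^{n-1}.$$
\end{theorem}

We prove Theorem~\ref{thm:main} from scratch. The known argument for the lower bound takes only a few lines, and we keep it. Our simplification concerns the upper bound, which accounts for most of the length of a complete proof. We show that it follows directly from the idea of Herwig and Lascar, provided that one takes for the ground set the edges of a complete graph with every edge doubled. The extension problem then splits into independent problems about two-element sets. Remark~\ref{rem:compare} compares this with the earlier proofs.

The same description shows that half of the witness can be discarded:

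\begin{theorem}\label{thm:half}
For every $n\geq 2$ we have $\eppa(n)\leq n2^{n-2}$.
\end{theorem}

This answers the second part of~\cite[Question~4.7]{BCHK25}, which asks, in particular, for any improvement on $n2^{n-1}$ for a graph consisting of a star and isolated vertices. Theorem~\ref{thm:half} is not needed for Theorem~\ref{thm:main}, whose whole proof is in Sections~\ref{sec:stars} and~\ref{sec:lower}.

\section{Upper bounds}
A graph with at most two vertices is its own EPPA-witness, so in this section we fix a set $V$ of $n\geq 3$ vertices.

\subsection{Intersection graphs of stars}\label{sec:stars}
Let $M$ be the multigraph on $V$ in which any two distinct vertices $u,v$ are joined by two parallel edges. We call these the \emph{$uv$-links}. A \emph{star} with centre $u$ is a set consisting of one $uv$-link for each $v\neq u$. Let $H$ be the graph whose vertices are the $n2^{n-1}$ stars, two of them being adjacent when they intersect. An automorphism of $M$ permutes the links and takes stars to stars, so it acts as an automorphism of $H$.

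\begin{proposition}\label{prop:stars}
$H$ is an EPPA-witness for a copy of every graph $G$ on $V$.
\end{proposition}
\begin{proof}
For each unordered pair $uv$, choose $uv$-links $\ell(u,v)$ and $\ell(v,u)$, equal if $uv$ is an edge of $G$ and distinct otherwise. The stars $S_u=\{\ell(u,v): v\neq u\}$ form a copy of $G$ in $H$, because $S_u$ and $S_v$ can only share a $uv$-link.

Let $\varphi$ be a partial automorphism of $G$ with domain $A$, and extend it to a permutation $u\mapsto u'$ of $V$. For each unordered pair $uv$, map the two $uv$-links bijectively onto the two $u'v'$-links so that
$$\ell(u,v)\mapsto \ell(u',v')\ \text{ if } u\in A,\qquad\qquad \ell(v,u)\mapsto \ell(v',u')\ \text{ if } v\in A.$$
A single requirement can always be met. So can both: when $u,v\in A$, the links $\ell(u,v)$ and $\ell(v,u)$ are equal exactly when their prescribed images are, since $\varphi$ preserves edges and non-edges. These bijections together form an automorphism $g$ of $M$ with $g(S_u)=S_{\varphi(u)}$ for all $u\in A$.
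\end{proof}

\begin{remark}\label{rem:compare}
What is new here is the description of $H$ and the resulting proof; the graph itself is essentially the valuation graph. Indeed, if the two links of each pair are labelled $0$ and $1$, then a star with centre $u$ becomes a function $V\setminus\{u\}\to\mathbb Z_2$, and deleting from $H$ the edges between stars with a common centre gives the graph of~\cite[Section~2]{HJKS24}.

The proof given there orders $V$ to define the embedding, introduces two families of maps by formulas, and computes that each consists of automorphisms. It then reads off from $\varphi$ a set of pairs at which values must be flipped, checks that the two ends of a pair agree about this, and verifies that the resulting composition extends $\varphi$. With stars, adjacency is preserved because bijections preserve intersections, and $g$ extends $\varphi$ by its definition. Only the agreement between the two ends of a pair remains, as one sentence about two-element sets. In comparison with~\cite[Section~4.1]{HL00}, all stars have the same size, so $G$ need not be made regular, and the bound $n2^{n-1}$ is just their number.
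\end{remark}

\subsection{Even stars}
To prove Theorem~\ref{thm:half} we keep only the stars of one parity. Restricting to even sets at each vertex and cancelling parity defects in pairs are ideas from the construction of Cai, F\"urer, and Immerman~\cite{CFI92}.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $G$, $S_u$, $\varphi$, $A$ and $g$ be as in the proof of Proposition~\ref{prop:stars}. A \emph{move} replaces one link of a star by the parallel link. Call a star $T$ with centre $u$ \emph{even} or \emph{odd} according to the parity of $\lvert T\setminus S_u\rvert$. Every move changes this parity. The even stars form a subgraph $H_0$ of $H$ which has $n2^{n-2}$ vertices, contains all the $S_u$, and does not depend on $\varphi$. We will correct $g$ so that it preserves $H_0$.

Put $D=\{u\in V: g(S_u)\text{ is odd}\}$, and note that $D\cap A=\emptyset$. We claim that $\lvert D\rvert$ is even. In a family with one star at each centre, a move changes the number of intersecting pairs by exactly one. The families $\{S_u:u\in V\}$ and $\{g(S_u):u\in V\}$ both have one star at each centre, and they have equally many intersecting pairs. Hence the second arises from the first by an even number of moves. As the first has no odd stars, the second has an even number of them, which proves the claim.

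Split $D$ into pairs, and let $h$ be the automorphism of $M$ which exchanges the two links of each of these pairs and fixes everything else. Then $h$ changes $S_u$ by one move if $u\in D$, and fixes $S_u$ otherwise. Thus all the stars $gh(S_u)$ are even, and $gh(S_u)=S_{\varphi(u)}$ for $u\in A$. Finally, an even star $T$ is an even number of moves away from some $S_u$, so $gh(T)$ is an even number of moves away from $gh(S_u)$ and is even as well. Therefore $gh$ restricts to an automorphism of $H_0$ extending~$\varphi$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
The graph below is the one from~\cite{BCHK25}, and the idea of counting neighbourhoods in an independent set goes back to Hrushovski~\cite{Hru92}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\lfloor (n-1)/2\rfloor$. Let $G$ consist of an independent set $I$ of size $n-1$ and a vertex $v$ whose neighbourhood is a $k$-element set $X\subseteq I$. Let $W$ be an EPPA-witness for $G$. Given a $k$-element set $Y\subseteq I$, take a permutation of $I$ sending $X$ to $Y$. It is a partial automorphism of $G$, so it extends to an automorphism $g$ of $W$, and the set of neighbours of $g(v)$ in $I$ is exactly $Y$. Distinct sets $Y$ thus give distinct vertices of $W$, whence $\lvert W\rvert\geq\binom{n-1}{k}$. By Stirling's formula, this is $\Omega(2^n/\sqrt n)$. The upper bound is Proposition~\ref{prop:stars} (and is trivial for $n\leq 2$).
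\end{proof}

\section{Further directions and questions}
Theorem~\ref{thm:half} gains only a constant, so the two bounds on $\eppa(n)$ remain a factor of order $n^{3/2}$ apart, as in~\cite[Question~4.6]{BCHK25}. It is not tight for $n=3$, where one of $K_3$, $C_4$ and their complements is always a witness. We do not know whether this is a peculiarity of small graphs.

\begin{question}
Is $\eppa(n)=n2^{n-2}$ for all sufficiently large $n$?
\end{question}

\end{document}
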